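# The simple objects of $\mathcal F_{quad}$ and a proof of Vespa's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vespa constructed two exact, fully faithful functors $\iota:\mathcal F\to\mathcal F_{quad}$ and $\kappa:\mathcal F_{iso}\to\mathcal F_{quad}$ that preserve simple objects. We extend them to a single such functor whose image contains *every* simple object. This classifies the simple objects of $\mathcal F_{quad}$ by a closed formula and proves Vespa's conjecture about them. We also decompose $\mathcal F_{quad}$ as a product of categories, show that $\kappa$ preserves all Ext groups, and give formulas for Ext groups and projective covers of simple objects. The results hold over every finite field, for quadratic, alternating and hermitian forms.

## 1. Introduction

### 1.1. Setting

Let $\mathbb F$ be a finite field of characteristic $p$ and let $k$ be any field. Fix one kind of form over $\mathbb F$: quadratic, alternating or hermitian. Vespa's case is that of quadratic forms with $\mathbb F=k=\mathbb F_2$.

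A *formed space* is a finite-dimensional space with a possibly degenerate form. We write $\langle\ ,\ \rangle$ for the associated bilinear or sesquilinear form, linear in the first variable. Radicals and nondegeneracy refer to $\langle\ ,\ \rangle$. The isometry group of $D$ is $O(D)$. Every formed space embeds in a nondegenerate one. By Witt's theorem, an isometry between subspaces of a nondegenerate space extends to the whole space.

Let $\operatorname{Rep}(\mathcal C)$ denote the category of functors from $\mathcal C$ to $k$-vector spaces. We use the following categories from [V1].

* $\mathcal F=\operatorname{Rep}(\mathcal E)$, where $\mathcal E$ is the category of finite-dimensional $\mathbb F$-vector spaces.
* $\mathcal F_{iso}$ is $\operatorname{Rep}$ of the category of formed spaces and partial isometries (spans of embeddings).
* $\mathcal F_{quad}=\operatorname{Rep}(\mathcal T)$. The objects of $\mathcal T$ are the nondegenerate spaces. A morphism is a cospan $V\xrightarrow{u}X\xleftarrow{v}W$ of isometric embeddings of nondegenerate spaces, modulo the relation generated by embeddings $X\to X'$ compatible with the legs. The composite of cospans with middle terms $W\perp W'$ and $W\perp W''$ has middle term $W\perp W'\perp W''$.

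A cospan gives a linear map $v^*u$, where $v^*$ is the adjoint, and a partial isometry $v^{-1}u$. Precomposition with these two functors defines $\iota$ and $\kappa$.

For a $kO(D)$-module $\rho$ and a space $A\cong D$, put $\rho(A)=k[\operatorname{Isom}(D,A)]\otimes_{kO(D)}\rho$. Define $T_\rho\in\mathcal F_{iso}$ by $T_\rho(V)=\bigoplus_{A\subseteq V,\,A\cong D}\rho(A)$. A partial isometry transports the summands with $A$ inside its domain and kills the others.

### 1.2. Previous results

The following are due to Vespa, for quadratic forms with $\mathbb F=k=\mathbb F_2$.

* [V1]: $\iota$ and $\kappa$ are exact and fully faithful, and they preserve tensor products and simple objects. Also $\mathcal F_{iso}\simeq\prod_D kO(D)\text{-Mod}$, where $D$ runs over isometry classes.
* [V2]: there are two further infinite families of simple objects. That paper **conjectures** that every simple object lies in the image of $\iota$ or $\kappa$, or is a subfunctor of $\iota(S)\otimes\kappa(T)$ with $S$ and $T$ simple.
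* [V3]: $\iota(\mathcal F)$ is thick, and $\iota$ preserves projectives, hence Ext groups. The standard projectives of the two nondegenerate planes are decomposed. The simple functors that are nonzero on a plane are classified, and the self-extensions of two of them are computed. A decomposition of every standard projective, indexed by subspaces, is announced.

I know of no later progress on the classification or on the conjecture.

### 1.3. New results

Fix a formed space $D$, with radical $R$ and group $G=O(D)$. Let $D^\vee$ be its dual (the conjugate dual in the hermitian case), with $g\xi=\xi\circ g^{-1}$. The map $\theta:D\to D^\vee$, $d\mapsto\langle d,-\rangle$, is $G$-equivariant and has kernel $R$.

Define a category $\mathcal A_D$ as follows. An object is a diagram of finite-dimensional vector spaces
$$D\xrightarrow{\ i\ }X\xrightarrow{\ \pi\ }D^\vee,\qquad i\text{ injective},\quad \pi\text{ surjective},\quad \pi i=\theta .$$
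The space $X$ carries no form. A morphism $X\to X'$ is a pair $(g,f)$ with $g\in G$, $f$ linear, $fi=i'g$ and $\pi'f=g\pi$. Put
$$K(X)=\ker\pi,\qquad H(X)=K(X)/iR .$$
Let $\mathcal B_D=G\times\mathcal E$, with $G$ viewed as a one-object category. Define $h:\mathcal A_D\to\mathcal B_D$ by $X\mapsto H(X)$ and $(g,f)\mapsto(g,H(f))$.

**Theorem A.** There is an equivalence $\mathcal F_{quad}\simeq\prod_D\operatorname{Rep}(\mathcal A_D)$. Under it, $\iota$ is the inclusion of the factor $D=0$.

The precomposition functors $h^*$ therefore define a functor
$$\Phi:\prod_D\operatorname{Rep}(O(D)\times\mathcal E)\longrightarrow\mathcal F_{quad}.$$

**Theorem B (main theorem).**

1. $\Phi$ is exact and fully faithful, its essential image is closed under subquotients, and it preserves simple objects. It restricts to $\iota$ on the factor $D=0$, and to $\kappa$ on functors that are constant on $\mathcal E$.
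2. Every simple object of $\mathcal F_{quad}$ is in the essential image of $\Phi$ if and only if $\operatorname{char}k=p$.
3. Suppose $\mathbb F\subseteq k$. The simple objects of $\mathcal F_{quad}$ are, without repetition, the functors $S(D,\rho,L)=\Phi(\rho\boxtimes L)$, with $\rho$ a simple $kO(D)$-module and $L$ simple in $\mathcal F$. Their values are
$$S(D,\rho,L)(V)=\bigoplus_{A\subseteq V,\ A\cong D}\rho(A)\otimes L\big(A^\perp/(A\cap A^\perp)\big).$$
4. Suppose $\mathbb F\subseteq k$. Then $S(D,\rho,L)$ is a subfunctor of $\kappa(T_\rho)\otimes\iota(L')$ for some simple $L'\in\mathcal F$. In particular, Vespa's conjecture holds.

Proposition 4.1 parametrizes the simple objects over every field $k$.

**Theorem C.** Let $M,M'\in\operatorname{Rep}(\mathcal B_D)$.

1. $\operatorname{Ext}^1(\Phi M,\Phi M')$ is naturally isomorphic to
$$\operatorname{Ext}^1_{\mathcal B_D}(M,M')\oplus\operatorname{Hom}_{\mathcal B_D}\big(\operatorname{Hom}(R^\vee,-)\otimes_{\mathbb Z}M,\,M'\big)\oplus\operatorname{Hom}_{\mathcal B_D}\big(M,\,\operatorname{Hom}_{\mathbb Z}(\operatorname{Hom}(-,R),M')\big).$$
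2. In all degrees, $\operatorname{Ext}^*(\Phi M,\Phi M')$ is the hyper-Ext group $\mathbf{Ext}^*_{\mathcal B_D}(M,C^\bullet(M'))$, where $C^\bullet(M')$ is the explicit complex (7.1).
3. $\kappa$ induces isomorphisms $\operatorname{Ext}^n_{\mathcal F_{iso}}(T,T')\cong\operatorname{Ext}^n_{\mathcal F_{quad}}(\kappa T,\kappa T')$ for all $T,T'$ and $n$.

Section 8 gives the projective covers of all simple objects and two finiteness results.

**Credit for methods.** Section 2 builds on Vespa's ideas. The case $A=0$ of Lemma 2.1 is in [V3], the idempotents appear in [V1] for $\mathcal F_{iso}$, and Proposition 2.2 yields a decomposition of the kind announced in [V3]. The Möbius argument follows Solomon [So], Steinberg [Sb] and Stein [St]. Proposition 4.1 is the Clifford–Munn–Ponizovskiĭ argument, used for $\mathcal F$ by Kuhn [K]. The main new ingredients are the categories $\mathcal A_D$ and the functor $h$.

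## 2. Morphisms of $\mathcal T$ and Möbius inversion

Let $f:V\to W$ be a linear map between nondegenerate spaces. Call a subspace $A\subseteq V$ *$f$-admissible* if $f^*fa=a$ for all $a\in A$ and $f|_A$ preserves the form. Then $f|_A$ is injective, and every subspace of $A$ is $f$-admissible.

**Lemma 2.1.** The assignment $[V\xrightarrow uX\xleftarrow vW]\mapsto(v^*u,\ u^{-1}(vW))$ identifies $\operatorname{Hom}_{\mathcal T}(V,W)$ with the set of pairs $(f,A)$ such that $A$ is $f$-admissible. Composition is given by
$$(f',A')(f,A)=(f'f,\ A\cap f^{-1}A').$$

*Proof.* The map $f=v^*u$ is characterized by $\langle fx,y\rangle=\langle ux,vy\rangle$, so the pair depends only on the class of the cospan. If $ua=vw$, then $fa=w$ and $f^*w=a$. Since $u$ and $v$ preserve forms, $A$ is admissible.

*Injectivity.* Pull the form of $X$ back along $(u,v):V\oplus W\to X$. The result is the unique form that extends those of $V$ and $W$ and satisfies
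$$\langle(x,0),(0,y)\rangle=\langle fx,y\rangle. \tag{2.1}$$
The kernel of $(u,v)$ is $Z=\{(a,-fa):a\in A\}$. So two cospans with the same pair have isometric images $uV+vW$, compatibly with the legs. By Witt's theorem, this isometry extends to an automorphism of the orthogonal sum of the two middle terms. Hence the cospans are equivalent.

*Surjectivity.* Given $(f,A)$, put the form (2.1) on $V\oplus W$. Then $Z$ is orthogonal to $W$ by (2.1), and to $V$ because $\langle x,a\rangle=\langle fx,fa\rangle$. In the quadratic case we also have
$$Q(a,-fa)=Q(a)+Q(fa)-\langle fa,fa\rangle=0 .$$
So the form descends to $(V\oplus W)/Z$, in which $V$ and $W$ embed. Embedding this quotient in a nondegenerate space gives a cospan with pair $(f,A)$.

*Composition.* The legs of the composite, with values in $W\perp W'\perp W''$, have the form $x\mapsto(fx,x',0)$ and $z\mapsto(f'^*z,0,z'')$. Their pairing is $\langle f'fx,z\rangle$. The image of $x$ lies in the image of the second leg exactly when $x'=0$ and $fx\in A'$. Finally, $x'=0$ means $x\in A$. ∎

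Let $\mathcal C$ be the category of pairs $(V,A)$, with $V$ nondegenerate and $A\subseteq V$ any subspace. A morphism $(V,A)\to(W,A')$ is a linear map $f:V\to W$ such that $A$ is $f$-admissible and $fA=A'$. For $M\in\operatorname{Rep}(\mathcal C)$ put
$$(\Psi M)(V)=\bigoplus_{A\subseteq V}M(V,A).$$
A morphism $(f,A_0)$ acts on the summand $M(V,A)$ by $M(f):M(V,A)\to M(W,fA)$ if $A\subseteq A_0$, and by zero otherwise. By Lemma 2.1, $\Psi M$ is a functor on $\mathcal T$.

**Proposition 2.2.** $\Psi:\operatorname{Rep}(\mathcal C)\to\mathcal F_{quad}$ is an equivalence.

*Proof.* The endomorphisms $e_A=(\mathrm{id},A)$ of $V$ satisfy $e_Ae_C=e_{A\cap C}$. Let $\mu$ be the Möbius function of the lattice of subspaces, and put $\varepsilon_A=\sum_{C\subseteq A}\mu(C,A)e_C$. These are orthogonal idempotents with $e_A=\sum_{C\subseteq A}\varepsilon_C$ [So]. In particular, they sum to $e_V=1$.

Let $(f,A_0)$ be a morphism. If $A\not\subseteq A_0$, then $(f,A_0)\varepsilon_A=(f,A_0)e_{A_0}\varepsilon_A=0$. If $A\subseteq A_0$, then $(f,A_0)e_C=(f,C)=e_{fC}(f,A)$ for every $C\subseteq A$. Since $f$ identifies the subspace lattices of $A$ and $fA$, this gives
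$$(f,A_0)\varepsilon_A=(f,A)\varepsilon_A=\varepsilon_{fA}(f,A).$$

For $F\in\mathcal F_{quad}$, put $M(V,A)=\varepsilon_AF(V)$ and let $f$ act as $(f,A)$. The identities above show that $M$ is a functor on $\mathcal C$ and that $\Psi M\cong F$ naturally. Conversely, for any $M$, the element $e_A$ acts on $(\Psi M)(V)$ as the projection onto $\bigoplus_{C\subseteq A}M(V,C)$. So $\varepsilon_A$ projects onto $M(V,A)$, and the two constructions are inverse. ∎

The same proof, applied to partial isometries, shows that $\rho\mapsto T_\rho$ gives an equivalence $\prod_DkO(D)\text{-Mod}\simeq\mathcal F_{iso}$ in our generality.

## 3. Proof of Theorems A and B(1)

Fix $D$ and drop it from the notation. Choose a decomposition $D=N\oplus R$. Then $D^\vee=N^\vee\oplus R^\vee$, and $\theta$ restricts to an isomorphism $N\to N^\vee$. For $U\in\mathcal E$ define an object of $\mathcal A$ by
$$X(U)=N\oplus R\oplus U\oplus R^\vee=X(0)\oplus U,\qquad \pi(n,r,u,\xi)=(\theta n,\xi),$$
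with $i$ the inclusion. Thus $K(X(U))=R\oplus U$ and $H(X(U))=U$.

**Lemma 3.1.**

1. Every object $X$ is isomorphic to $X(H(X))$.
2. The morphisms $X(U)\to X(U')$ with $g=1$ are the maps that are the identity on $N$ and are given on $R\oplus U\oplus R^\vee$ by
$$\begin{pmatrix}1&a&c\\0&\varphi&b\\0&0&1\end{pmatrix},$$
with arbitrary linear maps $a:U\to R$, $\varphi:U\to U'$, $b:R^\vee\to U'$ and $c:R^\vee\to R$.
3. $h$ is full and essentially surjective.
4. The group $\Gamma_n=\operatorname{Aut}X(\mathbb F^n)$ maps onto $G\times GL_n(\mathbb F)$. The kernel has order $|\mathbb F|^{2rn+r^2}$, where $r=\dim R$.

*Proof.* For (1), choose a complement of $iR$ in $K(X)$ and a linear lift of $R^\vee\subseteq D^\vee$ to $X$. Part (2) spells out the conditions $fi=i'$ and $\pi'f=\pi$.

A morphism $(g,f)$ preserves the filtration $iR\subseteq K(X)\subseteq X$. It acts on the graded pieces $R$, $H(X)$, $D^\vee$ by $g$, $H(f)$, $g$. So it is invertible if and only if $H(f)$ is.

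Given $g\in G$, define $\gamma:X(0)\to X(0)$ to be $ig$ on $D$ and any linear lift of $g\pi$ on $R^\vee$. Since $\theta$ is equivariant, $(g,\gamma)$ is a morphism. Then $(g,\gamma\oplus\varphi)$ lifts any given morphism $(g,\varphi)$ of $\mathcal B$. This proves (3) and the surjectivity in (4). The kernel is described by (2) with $\varphi=1$. ∎

**Proof of Theorem A.** The category $\mathcal C$ is the disjoint union of its full subcategories $\mathcal C_D$ of pairs $(V,A)$ with $A\cong D$. For each such pair choose an isometry $\alpha:D\to A$, and form the diagram
$$D\xrightarrow{\alpha}V\xrightarrow{\pi}D^\vee,\qquad \pi(x)=\langle x,\alpha(-)\rangle .$$
It is an object of $\mathcal A_D$ because $V$ is nondegenerate. For this object,
$$K=A^\perp,\qquad H=A^\perp/(A\cap A^\perp). \tag{3.1}$$

Let $(W,A')$ be a second pair, with isometry $\alpha'$, and let $f:V\to W$ be linear. We have $f\alpha=\alpha'g$ for some $g\in G$ exactly when $f$ maps $A$ isometrically onto $A'$, and $g$ is then unique. In that case, $\pi'f=g\pi$ says that $\langle fx,fa\rangle=\langle x,a\rangle$ for all $x\in V$ and $a\in A$, that is, $f^*fa=a$. We therefore have a fully faithful functor $\mathcal C_D\to\mathcal A_D$.

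The space $D$ embeds in nondegenerate spaces of arbitrarily large dimension, and $X(U)$ is a retract of $X(U\oplus U')$. By Lemma 3.1(1), every object of $\mathcal A_D$ is a retract of an object coming from $\mathcal C_D$. The two categories thus have the same idempotent completion, so $\operatorname{Rep}(\mathcal A_D)\simeq\operatorname{Rep}(\mathcal C_D)$. Proposition 2.2 now gives the equivalence. For $D=0$ we have $\mathcal A_0=\mathcal E$, and the formula for $\Psi$ gives $\iota$. ∎

**Proof of Theorem B(1).** Precomposition is exact. Since $h$ is full and essentially surjective, $h^*$ is fully faithful. Its essential image consists of the functors on which parallel morphisms with the same image under $h$ act equally (compare the appendix of [V1]). This condition passes to subquotients, so $h^*$ also preserves simple objects. The formula for $\Psi$ shows that the constant functor with value $\rho$ is sent to $\kappa(T_\rho)$. The assertion about $\iota$ is part of Theorem A. ∎

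## 4. Classification of the simple objects

**Proposition 4.1.** For any field $k$, the simple objects of $\operatorname{Rep}(\mathcal A)$ correspond bijectively to the pairs $(n,\lambda)$, where $n\ge0$ and $\lambda$ is a simple $k\Gamma_n$-module. The pair attached to $S$ consists of the least $n$ with $S(X(\mathbb F^n))\neq0$ and this value. The same statement holds for $\mathcal B$, with the objects $\mathbb F^n$ and the groups $G\times GL_n(\mathbb F)$.

*Proof.* In either category, write $X_n$ for the $n$-th object. We use the standard fact that evaluation at $X_n$ is a bijection from simple functors that are nonzero at $X_n$ to simple $k[\operatorname{End}X_n]$-modules.

The non-invertible elements of the finite monoid $\operatorname{End}X_n$ form an ideal $J$. An idempotent in $J$ has $g=1$ and factors through its image. In $\mathcal A$, this image contains $iD$ and maps onto $D^\vee$, so it is again an object. In both categories it is isomorphic to $X_m$ for some $m<n$.

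Let $S$ be simple and let $n$ be minimal with $S(X_n)\ne0$. Every idempotent of $J$ then kills $S(X_n)$. In a product of $|J|+1$ elements of $J$, two initial subproducts coincide, say $x=xy$ with $y\in J$. Some power of $y$ is idempotent, so the whole product kills $S(X_n)$. Thus the ideal $kJ$ acts nilpotently on a simple module, and hence by zero. So $S(X_n)$ is a simple $k[\operatorname{Aut}X_n]$-module, and it determines $S$.

Conversely, extend a simple $k[\operatorname{Aut}X_n]$-module by letting $J$ act as zero, and let $S$ be the corresponding simple functor. For $m<n$, the object $X_m$ is the image of an idempotent in $J$. Hence $S(X_m)=0$. ∎

**Proof of Theorem B(2).** In terms of these parameters, $h^*$ is inflation along $\Gamma_n\to G\times GL_n(\mathbb F)$. By Lemma 3.1(4), the kernel is a normal $p$-subgroup. If $\operatorname{char}k=p$, it acts trivially on every simple $k\Gamma_n$-module. So $h^*$ is bijective on isomorphism classes of simple objects.

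If $\operatorname{char}k\neq p$, take $D$ with $R\ne0$. The kernel acts semisimply and nontrivially on $k\Gamma_n$, and hence nontrivially on some composition factor. The corresponding simple functor is not in the image of $\Phi$. ∎

**Proof of Theorem B(3).** It is classical that $\mathbb F$ is a splitting field for $GL_n(\mathbb F)$. So the simple $k[G\times GL_n(\mathbb F)]$-modules are, without repetition, the products $\rho\otimes\lambda$ of simple modules.

Let $L\in\mathcal F$ be the simple functor with parameter $(n,\lambda)$. Then $\operatorname{End}(L)=k$. Hence every subfunctor of $\rho\boxtimes L$ has the form $\rho_0\boxtimes L$ for a $G$-stable subspace $\rho_0\subseteq\rho$. So $\rho\boxtimes L$ is simple, and its parameter is $(n,\rho\otimes\lambda)$. These are therefore all the simple objects of $\operatorname{Rep}(\mathcal B)$. Part (2) gives the classification, and (3.1) gives the values. ∎

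**Example.** In Vespa's case, $S(D,\rho,L)$ is nonzero on some plane exactly when $\dim D+\dim R+n\le2$. For $D=0$ this gives the constant functor and three others. The two lines give one functor each. The two nondegenerate planes, with groups $\mathfrak S_2$ and $\mathfrak S_3$, give one and two functors respectively. These are the eight nonconstant simple functors listed in [V3].

## 5. Proof of Vespa's conjecture

Assume $\mathbb F\subseteq k$, and write $U_k=k\otimes_{\mathbb F_p}U$. The following lemma is well known.

**Lemma 5.1.** Every simple $L\in\mathcal F$ embeds in the functor $U\mapsto U_k^{\otimes d}$ for some $d\geq 0$.

*Proof.* Choose $W$ with $L(W)\ne0$. By Yoneda's lemma, $L$ embeds in the functor $I(U)=k[\operatorname{Hom}(U,W)]^*$. Let $\mathfrak m$ be the augmentation ideal of the group algebra of the $p$-group $\operatorname{Hom}(U,W)$. It is nilpotent, so the annihilators of its powers form an exhaustive filtration of $I$ by subfunctors. Being simple, $L$ embeds in one of the successive quotients $(\mathfrak m^d/\mathfrak m^{d+1})^*$.

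Multiplication gives a natural surjection $\operatorname{Hom}(U,W)_k^{\otimes d}\to\mathfrak m^d/\mathfrak m^{d+1}$. The trace pairing identifies the dual of $\operatorname{Hom}(U,W)_k$ with $\operatorname{Hom}(W,U)_k$, which is a finite sum of copies of $U_k$. So $L$ embeds in a finite sum of copies of $U_k^{\otimes d}$, and hence in one of them. ∎

We also recall a standard fact about polynomial functors in the sense of Eilenberg and Mac Lane.

> (P) An object of $\mathcal F$ has finite length if and only if it is polynomial and has finite-dimensional values.

Indeed, a nonzero functor of degree at most $d$ is nonzero on $\mathbb F^d$, and its subquotients have degree at most $d$. This bounds the length. The converse follows from Lemma 5.1.

**Proof of Theorem B(4).** Let $F\in\mathcal F$. By the formula for $\Psi$, the functor $\kappa(T_\rho)\otimes\iota(F)$ lies in the factor indexed by $D$, where it corresponds to
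$$\Theta_\rho(F):X\longmapsto\rho\otimes F(X).$$
The functor $\Theta_\rho:\mathcal F\to\operatorname{Rep}(\mathcal A)$ is exact.

Let $m=\dim_{\mathbb F_p}R$ and choose a generator $\omega$ of $\Lambda^m_{\mathbb F_p}R$. For $X\in\mathcal A$, let $\omega_X\in\Lambda^m(X_k)$ be its image under $i$. A morphism $(g,f):X\to X'$ sends $\omega_X$ to $\delta(g)\omega_{X'}$, where $\delta(g)\in\mathbb F_p^\times$. Consider the map
$$H(X)_k\longrightarrow\Lambda^{m+1}(X_k)\otimes\Lambda^m(X_k)^{\otimes(p-2)},\qquad \bar x\longmapsto(\omega_X\wedge x)\otimes\omega_X^{\otimes(p-2)},$$
where $x\in K(X)_k$ lifts $\bar x$. The kernel of $\omega_X\wedge-$ on $X_k$ is exactly $(iR)_k$, so this map is well defined and injective. It is natural in $X$ because $\delta(g)^{p-1}=1$.

Take its $d$-th tensor power, with $d$ as in Lemma 5.1. We obtain an embedding $h^*(\rho\boxtimes L)\hookrightarrow\Theta_\rho(F)$, where
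$$F(U)=\big(\Lambda^{m+1}(U_k)\otimes\Lambda^m(U_k)^{\otimes(p-2)}\big)^{\otimes d}.$$
By (P), $F$ has a finite composition series $0=F_0\subset\dots\subset F_l=F$. Let $j$ be minimal such that $\Theta_\rho(F_j)$ contains the simple functor $h^*(\rho\boxtimes L)$. This functor then embeds in $\Theta_\rho(F_j/F_{j-1})$. Take $L'=F_j/F_{j-1}$. ∎

## 6. Proof of Theorem C(1)

We work in the equivalent full subcategory of $\mathcal A$ on the objects $X(U)$. Let $x_a$, $y_b$, $z_c$ be the automorphisms in Lemma 3.1(2) with $\varphi=1$ and with only the indicated off-diagonal entry. The commutator of $x_a$ and $y_b$ is $z_{ab}$.

**A quotient category.** A morphism $(g,f)$ induces maps on $K=R\oplus U$ and on $X/iD=U\oplus R^\vee$. Their matrices can be written uniquely as
$$\begin{pmatrix}g&ga\\0&\varphi\end{pmatrix},\qquad\begin{pmatrix}\varphi&bg\\0&g\end{pmatrix}.$$
Let $\bar{\mathcal A}$ be the quotient category that identifies morphisms with the same $g$ and the same induced maps. If $f$ and $f'$ are identified, then $f'-f$ vanishes on $iD+K$ and takes values in $iD\cap K=iR$. So $f'=z_cf$ for some $c$.

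The lifts $(g,\gamma\oplus\varphi)$ of Lemma 3.1 have $a=b=0$. Their classes form a subcategory of $\bar{\mathcal A}$ isomorphic to $\mathcal B$. Every morphism of $\bar{\mathcal A}$ is uniquely of the form $y_b\,(g,\varphi)\,x_a$. Composition of these normal forms is determined by the relations
$$\begin{gathered}x_ax_{a'}=x_{a+a'},\qquad y_by_{b'}=y_{b+b'},\qquad x_ay_b=y_bx_a,\\ (g,\varphi)\,y_b=y_{\varphi bg^{-1}}\,(g,\varphi),\qquad x_a\,(g,\varphi)=(g,\varphi)\,x_{g^{-1}a\varphi}.\end{gathered}\tag{6.1}$$

**Extensions factor through $\bar{\mathcal A}$.** Let $0\to h^*M'\to F\to h^*M\to0$ be exact. On $F(X(U))$, the operators $x_a-1$ and $y_b-1$ kill $M'(U)$ and take values in $M'(U)$. So $x_a$ and $y_b$ commute there, and $z_{ab}$ acts trivially.

If $\dim U\ge\dim R$, every $c$ has the form $ab$. Any $X(U)$ is a retract of such a larger object, compatibly with $z_c$. Hence every $z_c$ acts trivially, and $F$ factors through $\bar{\mathcal A}$.

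**The three invariants.** Restricting $F$ to $\mathcal B\subseteq\bar{\mathcal A}$ gives an extension $F_0$ of $M$ by $M'$. The operators $x_a-1$ and $y_b-1$ induce maps $\alpha(a),\beta(b):M(U)\to M'(U)$. The first line of (6.1) says that $\alpha$ and $\beta$ are additive. The second line says that they define natural transformations
$$\beta:\operatorname{Hom}(R^\vee,-)\otimes_{\mathbb Z}M\to M',\qquad\alpha:M\to\operatorname{Hom}_{\mathbb Z}(\operatorname{Hom}(-,R),M').$$

Conversely, take any triple $(F_0,\alpha,\beta)$. View $\alpha(a)$ and $\beta(b)$ as endomorphisms of $F_0(U)$ that factor through $M(U)$ and land in $M'(U)$. The operators $1+\alpha(a)$ and $1+\beta(b)$ satisfy (6.1), so they extend $F_0$ to $\bar{\mathcal A}$.

Two triples give equivalent extensions exactly when they have the same $\alpha$ and $\beta$ and equivalent $F_0$. The construction is natural in $M$ and $M'$ and respects direct sums, so this bijection is linear. ∎

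**Corollary 6.1.** Let $\mathbb F=k=\mathbb F_p$. Simple objects with non-isometric $D$ have no extensions, and
$$\begin{aligned}\operatorname{Ext}^1\big(S(D,\rho,L),S(D,\rho',L')\big)\cong{}&\operatorname{Ext}^1_{\mathcal B}(\rho\boxtimes L,\rho'\boxtimes L')\\&\oplus\operatorname{Hom}_G(R\otimes\rho,\rho')\otimes\big(\operatorname{Hom}_{\mathcal F}(\mathrm{Id}\otimes L,L')\oplus\operatorname{Hom}_{\mathcal F}(L,\mathrm{Id}\otimes L')\big).\end{aligned}$$

*Proof.* Use Theorems A and C(1), with $\operatorname{Hom}(R^\vee,U)=R\otimes U$ and $\operatorname{Hom}(U,R)^*=R^*\otimes U$. ∎

## 7. Proof of Theorem C(2) and C(3)

Let $\mathcal N_n(W)$ be the quotient of $\operatorname{Hom}(W,R)^{n+1}$ by its diagonal. These sets form the nerve of the group $\operatorname{Hom}(W,R)$. Let
$$Z^n=\Big\{(\xi_0,\dots,\xi_n)\in(R^\vee)^{n+1}:\sum_j\xi_j=0\Big\}.$$
This is a cosimplicial vector space, in which a map $[m]\to[n]$ acts by summing over fibres. Define
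$$C^n(M')(W)=k^{\mathcal N_n(W)}\otimes M'(W\oplus Z^n). \tag{7.1}$$
The group $G$ acts diagonally, through $R$, $R^\vee$ and $M'$. With the diagonal cosimplicial structure, $C^\bullet(M')$ is a cochain complex in $\operatorname{Rep}(\mathcal B)$.

**Step 1: a resolution.** For $W\in\mathcal B$ and $X\in\mathcal A$, let $Y_n(W,X)$ be the set of tuples $(g;s_0,\dots,s_n;u_0,\dots,u_n)$ such that:

* $g\in G$;
* each $s_j:D^\vee\to X$ is linear and satisfies $\pi s_j=g$;
* the $u_j:W\to K(X)$ are linear and all induce the same map $W\to H(X)$.

A morphism $(g',f)$ of $\mathcal A$ sends this tuple to $(g'g;fs_j;fu_j)$. A morphism $(g',\varphi)$ of $\mathcal B$ acts contravariantly, sending it to $(gg';s_jg';u_j\varphi)$.

The simplicial set $Y_\bullet(W,X)$ is the Čech nerve of the surjection
$$Y_0(W,X)\to G\times\operatorname{Hom}(W,H(X))=\operatorname{Hom}_{\mathcal B}(W,hX).$$
So $k[Y_\bullet(W,-)]$ is a resolution of $k[\operatorname{Hom}_{\mathcal B}(W,h-)]$, naturally in $W$.

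**Step 2: the resolution is projective.** Define an object of $\mathcal A$ by
$$X^n_W=D\oplus(D^\vee)^{n+1}\oplus W,\qquad\pi(d,\xi_0,\dots,\xi_n,w)=\theta d+\sum_j\xi_j .$$
A morphism $X^n_W\to X$ is exactly a tuple $(g;s_0,\dots,s_n;u_0)$ as above. The other $u_j$ can be written uniquely as $u_0+iga_j$, with $a_j:W\to R$ and $a_0=0$. Hence
$$Y_n(W,-)\cong\mathcal N_n(W)\times\operatorname{Hom}_{\mathcal A}(X^n_W,-),$$
and $k[Y_n(W,-)]$ is projective.

**Step 3: maps to $h^*M'$.** The kernel of $\theta$ is $R$, and its image is the annihilator of $R$. So $H(X^n_W)=W\oplus\tilde Z^n$, where
$$\tilde Z^n=\Big\{(\xi_j)\in(D^\vee)^{n+1}:\sum_j\xi_j|_R=0\Big\}.$$
Yoneda's lemma gives
$$\operatorname{Hom}\big(k[Y_n(W,-)],h^*M'\big)\cong k^{\mathcal N_n(W)}\otimes M'(W\oplus\tilde Z^n). \tag{7.2}$$
This is natural in $W\in\mathcal B$, with the diagonal action of $G$. It also respects the cosimplicial structures. Indeed, a simplicial operator that replaces $u_0$ by $u_j$ alters the evident map of representing objects only by $a_j:W\to R$, and $H$ does not detect this change.

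Restriction to $R$ is a $G$-equivariant map $\tilde Z^\bullet\to Z^\bullet$. If we forget $G$, it is the projection from $(N^\vee)^{\bullet+1}\oplus Z^\bullet$. The first summand is contractible, because its dual is the Čech nerve of a linear map onto $0$. So the projection is a cosimplicial homotopy equivalence. It remains one after applying $M'(W\oplus-)$ degreewise and tensoring with $k^{\mathcal N_\bullet(W)}$. Thus (7.2) maps to $C^\bullet(M')$ by a quasi-isomorphism in $\operatorname{Rep}(\mathcal B)$.

**Step 4: proof of C(2).** The right adjoint of $h^*$ is
$$(h_*F)(W)=\operatorname{Hom}\big(k[\operatorname{Hom}_{\mathcal B}(W,h-)],F\big).$$
It preserves injectives because $h^*$ is exact. Let $I^\bullet$ be an injective resolution of $h^*M'$. By Steps 1 and 2, there are quasi-isomorphisms, natural in $W$,
$$(h_*I^\bullet)(W)\longrightarrow\operatorname{Tot}\operatorname{Hom}\big(k[Y_\bullet(W,-)],I^\bullet\big)\longleftarrow\operatorname{Hom}\big(k[Y_\bullet(W,-)],h^*M'\big).$$
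By Step 3, $h_*I^\bullet$ is a bounded below complex of injectives quasi-isomorphic to $C^\bullet(M')$. Since $\operatorname{Hom}(h^*M,I^\bullet)=\operatorname{Hom}(M,h_*I^\bullet)$, Theorem C(2) follows.

**Step 5: proof of C(3).** By Theorem A, we may work with a single $D$. Write $\underline\rho$ for the constant functor on $\mathcal B$ attached to a $kG$-module $\rho$. The functor $\underline{kG}$ represents evaluation at $0$, so it is projective. The cosimplicial space $C^\bullet(\underline{\rho'})(0)$ is constant with value $\rho'$. By C(2),
$$\operatorname{Ext}^n(\kappa T_{kG},\kappa T_{\rho'})=0\qquad(n>0).$$
So $\kappa$ carries a free resolution of $\rho$ to a resolution of $\kappa T_\rho$ by objects acyclic for $\operatorname{Hom}(-,\kappa T_{\rho'})$. Since $\kappa$ is fully faithful, it induces isomorphisms on all Ext groups. ∎

## 8. Projective covers and finiteness

Suppose first that $\mathbb F\subseteq k$, and let $\rho$ and $L$ be simple. Choose an idempotent $e\in k\Gamma_0$ such that $k\Gamma_0e$ is the projective cover of the inflation of $\rho$. Choose $U$ with $L(U)\neq0$, and an idempotent $e'\in k[\operatorname{End}U]$ such that $k[\operatorname{End}U]e'$ is the projective cover of $L(U)$. Then $P_L=k[\operatorname{Hom}(U,-)]e'$ is the projective cover of $L$ in $\mathcal F$.

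**Proposition 8.1.** The projective cover of $S(D,\rho,L)$ corresponds under Theorem A to the functor
$$P(X)=k[\operatorname{Hom}_{\mathcal A}(X(0),X)]e\ \otimes\ P_L(K(X)).$$

*Proof.* We have $\operatorname{Hom}_{\mathcal A}(X(U),X)=\operatorname{Hom}_{\mathcal A}(X(0),X)\times\operatorname{Hom}(U,K(X))$. So $P$ is the summand of $k[\operatorname{Hom}_{\mathcal A}(X(U),-)]$ cut out by $e\otimes e'$. For simple $\rho'$ and $L'$, it follows that
$$\operatorname{Hom}(P,h^*(\rho'\boxtimes L'))=e\rho'\otimes e'L'(U).$$
This vanishes unless $(\rho',L')\cong(\rho,L)$. In that case it has dimension one over $\operatorname{End}(\rho)=\operatorname{End}(\rho\boxtimes L)$. By Theorem B(3), the finitely generated projective $P$ therefore has a unique maximal subfunctor, with quotient $h^*(\rho\boxtimes L)$. ∎

**Proposition 8.2.**

1. For every field $k$, the category $\mathcal F_{quad}$ is locally noetherian.
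2. If $\mathbb F\subseteq k$, a tensor product of two objects of finite length in $\mathcal F_{quad}$ has finite length.

*Proof.* Let $j:\mathcal E\to\mathcal A$ be the functor $U\mapsto X(0)\oplus U$. It is essentially surjective, so $j^*$ preserves strict inclusions of subfunctors. Hence $F$ is noetherian, or of finite length, whenever $j^*F$ is.

(1) We use the theorem of Putman–Sam [PS] and Sam–Snowden [SS] that every finitely generated object of $\mathcal F$ is noetherian. The transfer argument is the "property (F)" method of [SS]. We have
$$\operatorname{Hom}_{\mathcal A}(X,X(0)\oplus U)=\operatorname{Hom}_{\mathcal A}(X,X(0))\times\operatorname{Hom}(X/iD,U).$$
So $j^*k[\operatorname{Hom}_{\mathcal A}(X,-)]$ is finitely generated, and $k[\operatorname{Hom}_{\mathcal A}(X,-)]$ is noetherian. By Proposition 2.2, each generator $k[\operatorname{Hom}_{\mathcal T}(V,-)]$ is a finite sum of such functors, one for each subspace of $V$.

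(2) It suffices to treat two simple objects. By Theorem B(4), their tensor product embeds in some $\kappa(T_\rho\otimes T_{\rho'})\otimes\iota(F)$, where $F$ is polynomial with finite-dimensional values.

On $(T_\rho\otimes T_{\rho'})(V)=\bigoplus_{A,A'}\rho(A)\otimes\rho'(A')$, the idempotent $\varepsilon_C$ projects onto the terms with $A+A'=C$. The dimension of such a $C$ is bounded. So $T_\rho\otimes T_{\rho'}$ is a finite sum of functors $T_\sigma$ with $\sigma$ finite-dimensional. Finally, $j^*\Theta_\sigma(F)$ is the functor $U\mapsto\sigma\otimes F(X(0)\oplus U)$, which has finite length by (P). ∎
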